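# A section conjecture over finite fields, and non-geometric sections satisfying the Weil conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every section of the arithmetic fundamental group of a proper hyperbolic curve over a finite field of characteristic $p$ we attach $\ell$-adic *Hecke matrices*, indexed by rank two vector bundles. We prove that a section arises from a rational point if and only if it is pure and these matrices have entries in $\mathbb Z$. For a section satisfying the Weil conjectures the entries lie in $\mathbb Z[1/p]$, so the only obstruction is at $p$. We show that this obstruction occurs on every curve: non-geometric sections satisfying the Weil conjectures are dense.

## §0. Introduction/Statement of the Main Results

Grothendieck's section conjecture asks whether sections of the arithmetic fundamental group of a hyperbolic curve are *geometric*, i.e., arise from rational points. A proof over $p$-adic local fields has recently been given in [OpenAI]. The statement fails for several large quotients of the fundamental group (cf. [Saïdi], [Saïdi1]). The examples in [Saïdi] start from the special fibre. The Galois group of a finite field is free, so every lift of Frobenius is a section, and the conjecture is false there (cf. [Stix], Chapter 15).

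This leads to the following question: *which arithmetic properties distinguish the Frobenius element of a rational point from an arbitrary lift of Frobenius?*

The closest earlier result known to us is Tamagawa's criterion (cf. [Tamagawa], §§2–3). A section is geometric if and only if all its neighbourhoods have rational points, and these points can be counted by the Lefschetz formula. Here we characterise geometric sections by integrality and purity, with no assumption on the existence of points. We also show that purity and independence of $\ell$ do not suffice.

Let $F=\mathbb F_q$ have characteristic $p$, and let $X$ be a proper, smooth, geometrically connected curve of genus $\ge 2$ over $F$. Consider the exact sequence
$$1\to\Delta\to\Pi=\pi_1(X)\xrightarrow{\ \deg\ }G_F=\widehat{\mathbb Z}\to1,$$
where the geometric Frobenius has degree $1$. We identify a section $s$ with the element $\varphi=s(1)$ of the profinite set $\deg^{-1}(1)$. Thus $s$ is **geometric** if $\varphi$ is a Frobenius element of a point of $X(F)$.

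A **neighbourhood** of $s$ is an étale cover $Y\to X$ defined by an open subgroup containing $\varphi$. For $m\ge1$ put $Y_m=Y\otimes\mathbb F_{q^m}$. Then $\varphi^m\in\pi_1(Y_m)$ has degree $1$ over $\mathbb F_{q^m}$.

A point of $Y_m$ defines a Hecke operator, which is an integer matrix indexed by the rank two bundles on $Y_m$. For a prime $\ell\ne p$, we show that $\varphi^m$ likewise defines a canonical matrix $T_{\varphi^m}$ with entries in $\mathbb Z_\ell$ (cf. Proposition 1.1). It acts on the cusp form attached to a representation $\rho$ by $\operatorname{tr}\rho(\varphi^m)$. We call these matrices, for all $Y$ and $m$, the **Hecke matrices** of $s$.

Let $\lambda$ run over the finite places of $\overline{\mathbb Q}$ prime to $p$. A **compatible system** on an open subgroup $U\subset\Pi$ is a family of continuous representations $\rho_\lambda:U\to \mathrm{GL}_r(\overline{\mathbb Q}_\lambda)$ such that the characteristic polynomial of the Frobenius of each closed point lies in $\overline{\mathbb Q}[t]$ and is independent of $\lambda$.

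**Definition 0.1.** Let $s$ be a section, and fix $\ell\neq p$.

(i) $s$ is **integral** if its Hecke matrices have entries in $\mathbb Z$.

(ii) $s$ is **pure** if the following holds for all $Y$ and $m$. On every irreducible two-dimensional $\overline{\mathbb Q}_\ell$-representation of $\pi_1(Y_m)$ with determinant of finite order, the eigenvalues of $\varphi^m$ are algebraic numbers all of whose complex absolute values are $1$.

(iii) $s$ is a **Weil section** if the following holds for every open subgroup $U$, every $n\ge1$ with $\varphi^n\in U$, and every compatible system on $U$. The characteristic polynomial of $\rho_\lambda(\varphi^n)$ lies in $\overline{\mathbb Q}[t]$ and is independent of $\lambda$. If the system is pure of weight $i$, all complex absolute values of its roots are $q^{ni/2}$.

**Remark 0.2.** (i) Geometric sections are Weil sections. Weil sections are pure, by [Lafforgue], Théorème VII.6.

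(ii) The rank one analogue of $T_\varphi$ is a translation of the Picard group, which is an integer matrix for every section. Rank two is therefore the first case in which integrality is a condition.

Our main results are the following.

**Theorem A.** *Let $X$ be a proper, smooth, geometrically connected curve of genus $\ge2$ over a finite field. A section of $\pi_1(X)\to G_F$ is **geometric** if and only if it is **integral** and **pure**.*

**Theorem B.** *Let $X$ be as in Theorem A.*

*(i) The Hecke matrices of a Weil section are independent of $\ell$ and have entries in $\mathbb Z[1/p]$. The section is geometric if and only if no denominators occur. If it is not geometric, there are a neighbourhood $Y$ and a constant $c>0$ such that, for infinitely many $m$, some entry of $T_{\varphi^m}$ has denominator at least $c\,q^{m/2}$.*

*(ii) The **non-geometric Weil sections** are **dense** in the space of all sections.*

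Now let $k$ be a $p$-adic local field with residue field $F$, and let $\mathcal X/\mathcal O_k$ be a smooth proper curve with special fibre $X$. Following [Saïdi], the *étale quotient* of $\pi_1(\mathcal X_k)$ is $\Pi^{(\mathrm{et})}=\Pi\times_{G_F}G_k$. The quotient $\Pi^{(\mathrm{et,ab})}$ is obtained by abelianising the kernel of $\pi_1(\mathcal X_k)\to\Pi^{(\mathrm{et})}$. A section $s$ of $\Pi\to G_F$ pulls back to a section $s_k$ of $\Pi^{(\mathrm{et})}\to G_k$.

**Theorem C.** *The section $s_k$ arises from a point of $\mathcal X(k)$ if and only if $s$ is integral and pure. For every such $\mathcal X$, the projection $\Pi^{(\mathrm{et,ab})}\to G_k$ has a non-geometric section lying above $s_k$ for some Weil section $s$.*

We do not know whether, in Theorem B (i), integrality of the matrices can be replaced by integrality of the eigenvalues of $\varphi$ on integral compatible systems. Our methods do not address the section conjecture over number fields.

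The proof of Theorem A examines the row of $T_{\varphi^m}$ indexed by a split bundle. Integrality and purity force this row to involve at most six indecomposable bundles (§1). Its action on Eisenstein series then produces a stable bundle which can exist only if the neighbourhood has a rational point (§2). Theorem B (ii) is proved by strong approximation in Drinfeld's pro-semisimple completion of $\Pi$ (§3).

## §1. Hecke operators associated to sections

In this section $Y$ is a proper, smooth, geometrically connected curve of genus $g\ge2$ over $\mathbb F_Q$. Let $W\subset\pi_1(Y)$ be its Weil group, with degrees taken over $\mathbb F_Q$. We write line bundles additively. For a closed point $x$, let $F_x$ be a Frobenius element and put $Q_x=Q^{\deg x}$. Class field theory gives a surjection $W\to\operatorname{Pic}(Y)$, $w\mapsto[w]$, with $[F_x]=x$.

Let $\mathcal B$ be the set of isomorphism classes of rank two bundles on $Y$. A matrix $T(E,E')$ with finitely many non-zero entries in each row acts on functions on $\mathcal B$ by $(Tf)(E)=\sum_{E'}T(E,E')f(E')$. The usual Hecke operators are
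$$(T_xf)(E)=\sum_{E'\subset E,\ E/E'\simeq k(x)}f(E'),\qquad (S_cf)(E)=f(E\otimes c^{-1})\quad(c\in\operatorname{Pic}(Y)).$$
They commute with each other.

Let $N(L,E)$ be the number of non-zero maps $L\to E$, up to scalars. Define $N_{L,M}(E)$ to be $N(L,E)$ if $\det E=L+M$, and $0$ otherwise. A non-zero map $L\to E$ factors through all $Q_x+1$ of the subsheaves $E'$ above if it vanishes at $x$, and through exactly one otherwise. Hence
$$T_xN_{L,M}=N_{L,M+x}+Q_xN_{L+x,M},\qquad S_cN_{L,M}=N_{L+c,M+c}.\tag{1.1}$$

We recall three standard facts (cf. [Harder], [Mœglin-Waldspurger], and, for (b), [Drinfeld], [Lafforgue]).

(a) A function is *cuspidal* if its sum over $\operatorname{Ext}^1(M,L)$ vanishes for all $L,M$. If $f$ has finite support in each degree, this is equivalent to
$$\sum_E f(E)N_{L,M}(E)/|\operatorname{Aut}E|=0\quad\text{for all }L,M.$$
Fix a class $c_0$ of degree $1$. The cuspidal functions fixed by $S_{c_0}$ have finite support in each degree and form a finite-dimensional space $\mathcal C$. This space has a basis $f_1,\dots,f_r$ of $\overline{\mathbb Q}$-valued Hecke eigenfunctions. The pairing $\sum_{\deg E\in\{0,1\}}f(E)f'(E)/|\operatorname{Aut}E|$ is perfect on $\mathcal C$; let $(f_i^*)$ be the dual basis. Every cuspidal eigenfunction has the form $z^{\deg}f$, with $z$ a scalar and $f\in\mathcal C$.

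(b) To a $\overline{\mathbb Q}_\ell$-valued cuspidal eigenfunction $f$ is attached an irreducible two-dimensional representation $\rho_f$ of $W$ with
$$T_xf=\operatorname{tr}\rho_f(F_x)f,\qquad Q_xS_xf=\det\rho_f(F_x)f.$$
For $f\in\mathcal C$ it extends to $\pi_1(Y)$. Its twist by $Q^{-\deg/2}$ then has determinant of finite order and is pure of weight $0$.

(c) Give $E\in\mathcal B$ the mass $1/|\operatorname{Aut}E|$. Then $L^2(\mathcal B)$ is the orthogonal sum of the cuspidal functions, the functions of $\det E$, and the continuous spectrum. On the last summand the Hecke algebra acts through the characters
$$T_x\mapsto Q_x^{1/2}(\chi_1(x)+\chi_2(x)),\qquad S_c\mapsto\chi_1\chi_2(c),$$
where $\chi_1,\chi_2$ are unitary characters of $\operatorname{Pic}(Y)$.

**Proposition 1.1.** *Let $w\in W$ and $a=[w]$. There is a unique matrix $T_w$ over $\overline{\mathbb Q}_\ell$, with finitely many non-zero entries in each row, such that*
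$$T_wN_{L,M}=N_{L,M+a}+Q^{\deg w}N_{L+a,M},\qquad T_wf=\operatorname{tr}\rho_f(w)\,f\tag{1.2}$$
*for all $L,M$ and all cuspidal eigenfunctions $f$. Its entries lie in $\mathbb Z_\ell$, and $T_w(E,E')=0$ unless $\det E'=\det E-a$. Moreover,*
$$T_w(E,E')\,|\operatorname{Aut}E'|=T_w(E'\otimes a,E)\,|\operatorname{Aut}E|.\tag{1.3}$$

*Proof.* *Uniqueness.* Let $v$ be a row of the difference of two solutions. By (a), the finitely supported function $f=v\cdot|\operatorname{Aut}|$ is cuspidal. For every $z$, the function $\sum_{j\in\mathbb Z}S_{c_0}^j(z^{\deg}f)$ lies in $\mathcal C$ and is orthogonal to all the $f_i$, so it vanishes. Since $z$ is arbitrary, $f=0$.

*Existence.* Let $U$ be an open normal subgroup of $\pi_1(Y)$ contained in the kernel of $\pi_1(Y)\to\operatorname{Pic}(Y)/\langle c_0\rangle$. Choose a closed point $y$ of large degree, and put $h=F_y$. By Chebotarev's theorem there are closed points $x,x'$ whose Frobenius elements have the same degrees as $wh,wh^2$ and are conjugate to them modulo $U$. Then $x=a+y$ and $x'=a+2y$ in $\operatorname{Pic}(Y)$. Put
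$$P=Q_y^{-1}S_y^{-1}(T_xT_y-T_{x'}).\tag{1.4}$$
This matrix has entries in $\mathbb Z[1/p]$. It satisfies the first equation of (1.2), by (1.1).

Let $P(f_i)$ be the eigenvalue of $P$ on $f_i$, and put $e_i=\operatorname{tr}\rho_{f_i}(w)-P(f_i)$. Define
$$R(E,E')=\sum_ie_i\,f_i(E)f_i^*(E')/|\operatorname{Aut}E'|\tag{1.5}$$
if $\deg E'=\deg E-\deg w$, and $R(E,E')=0$ otherwise. Then $R$ kills every $N_{L,M}$, by (a). Twisting an eigenfunction by $(-1)^{\deg}$ multiplies the corresponding number $e_i$ by $(-1)^{\deg w}$. Hence restricting the degree of $E'$ in (1.5) loses no terms, and $Rf_i=e_if_i$. Both $P$ and $R$ shift degrees by $\deg w$, so $T_w=P+R$ also has the required eigenvalue on $z^{\deg}f_i$.

*The remaining assertions.* Every two-dimensional representation satisfies
$$\operatorname{tr}(wh)\operatorname{tr}(h)-\operatorname{tr}(wh^2)=\det(h)\operatorname{tr}(w).$$
Therefore $e_i\to0$ as $U$ shrinks, and $T_w$ is the entrywise $\ell$-adic limit of the matrices $P$. This proves the assertions about the entries and the determinant.

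It suffices to prove (1.3) for $P$. Consider the anti-involution
$$T^t(E',E)=T(E,E')|\operatorname{Aut}E'|/|\operatorname{Aut}E|.$$
Injections $E'\to E$ with cokernel $k(x)$ correspond, by inversion, to injections $E\to E'(x)$ with cokernel $k(x)$. Thus $T_x^t=S_x^{-1}T_x$. Also $S_c^t=S_c^{-1}$. By (1.4) we get $P^t=S_a^{-1}P$, which is (1.3). ∎

By uniqueness, $T_{F_x}=T_x$.

For the rest of this section let $w$ have degree $1$, and put $a=[w]$ and $T=T_w$. Assume that:

- the eigenvalues of each $\rho_{f_i}(w)$ are algebraic, with all complex absolute values equal to $Q^{1/2}$;
- $dT$ has entries in $\mathbb Z$ for some integer $d\ge1$.

Let $A\ne B$ be line bundles of degree $0$, and put $E=A\oplus B$. We say that $E'$ *occurs* if $T(E,E')\ne0$. Such a bundle has determinant $A+B-a$, of degree $-1$.

**Lemma 1.2.** *If $Q\ge10$, at most $6d^2$ indecomposable bundles occur.*

*Proof.* Identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$, and let $T=P+R$ act on $L^2(\mathcal B)$. On the cuspidal summand its norm is at most $2Q^{1/2}$, by assumption. On the other two summands $R$ vanishes. By (1.4), $P$ acts on the continuous spectrum by $Q^{1/2}(\chi_1(a)+\chi_2(a))$, and it has norm $Q+1$ on functions of the determinant.

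Let $u=|\operatorname{Aut}E|\cdot 1_E$. Then $\|u\|^2=|\operatorname{Aut}E|=(Q-1)^2$. The projection of $u$ to the functions of the determinant has squared norm $1/\mu$, where $\mu$ is the total mass of the bundles of determinant $A+B$. A non-split extension of $A$ by $B$ exists and has only scalar automorphisms, so $1/\mu\le Q-1$. Therefore
$$\sum_{E'}T(E,E')^2|\operatorname{Aut}E'|=\|T^*u\|^2\le4Q(Q-1)^2+(Q+1)^2(Q-1)\le6(Q-1)^3.\tag{1.6}$$

Suppose that an indecomposable bundle $E'$ occurs. Its endomorphism ring is local. Since its degree is odd, the residue field of this ring is $\mathbb F_Q$. Thus $|\operatorname{Aut}E'|=(Q-1)Q^j$ for some $j\ge0$. By (1.3),
$$Q^j\cdot dT(E,E')=(Q-1)\cdot dT(E'\otimes a,E),$$
so $Q-1$ divides $dT(E,E')$. Hence $E'$ contributes at least $(Q-1)^3/d^2$ to (1.6). ∎

**Lemma 1.3.** *Suppose that $Q\ge10$. There is a set $\mathcal S$ of at most $6d^2+2$ bundles with the following properties.*

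*(i) Each member is a line bundle of negative degree, or a stable rank two bundle of determinant $A+B-a$.*

*(ii) Every line bundle $L$ on $Y$ which has non-zero maps to both $A$ and $B$ has a non-zero map to some member of $\mathcal S$.*

*Proof.* By (1.2), every line bundle $L$ satisfies
$$\sum_{E'}T(E,E')N(L,E')=N(L,E)+Q\,N(L+a,E).\tag{1.7}$$
A bundle $E'$ which occurs is either stable or has a unique line subbundle $M(E')$ of degree $\ge0$. In the second case $E'/M(E')$ has negative degree, and its class is determined by $M(E')$. Let $\mathcal S$ consist of the stable bundles which occur, together with these quotients.

For $\deg M\ge0$ put $t(M)=\sum_{M(E')\simeq M}T(E,E')$. If $\deg L\ge0$, then (1.7) reads
$$\sum_Mt(M)N(L,M)=N(L,A)+N(L,B).$$
By descending induction on $\deg M$, we find that $t(A)=t(B)=1$ and that $t(M)=0$ otherwise. So if some $E'$ occurs with $M(E')=M\ne A,B$, then at least two do. One of them is a non-split extension, and is therefore indecomposable. Lemma 1.2 now gives $|\mathcal S|\le6d^2+2$.

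Suppose that $L$ has no non-zero map to any member of $\mathcal S$. The left side of (1.7) is then $\sum_Mt(M)N(L,M)=N(L,A)+N(L,B)$. The right side is at least
$$N(L,E)=N(L,A)+N(L,B)+(Q-1)N(L,A)N(L,B).$$
Hence $N(L,A)N(L,B)=0$, which proves (ii). ∎

## §2. Rank two bundles and intersections of theta divisors

In this section $C$ is a smooth proper curve of genus $g\ge3$ over an algebraically closed field, with canonical class $\omega$. Put $J=\operatorname{Pic}^{1-g}(C)$. For a bundle $V$ put
$$W_V=\{L\in J:\operatorname{Hom}(L,V)\ne0\}.$$
If $M$ is a line bundle of degree $0$, then $W_M$ is a theta divisor. We denote it by $\Theta_M$, its equation by $\vartheta_M$, and its numerical class by $\theta$. If $\deg M=-1$, then $W_M$ is irreducible of codimension $2$, and has class $\theta^2/2$ by Poincaré's formula.

The next lemma is classical. We include a proof valid in all characteristics.

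**Lemma 2.1.** *Fix $B\in\operatorname{Pic}^0(C)$. For $A$ in a dense open subset of $\operatorname{Pic}^0(C)$, the scheme $\Theta_A\cap\Theta_B$ is integral of dimension $g-2$.*

*Proof.* Consider the difference map $C^{(g-1)}\times C^{(g-1)}\to\operatorname{Pic}^0(C)$. Its fibre above $A-B$ maps onto $\Theta_A\cap\Theta_B$ with connected fibres. This intersection of two ample divisors is connected, since $g\ge3$. The generic fibre of the difference map is thus regular and geometrically connected, hence geometrically irreducible. So $\Theta_A\cap\Theta_B$ is irreducible for general $A$.

For a general pair $(D,D')$, the canonical divisors containing $D$ and $D'$ are unique and distinct. The two theta divisors are then transversal at the corresponding point. A generically reduced complete intersection is reduced. ∎

**Proposition 2.2.** *Let $A\ne B$ have degree $0$, and suppose that $Z=\Theta_A\cap\Theta_B$ is integral. Let $a\in\operatorname{Pic}^1(C)$, and let $V$ be a stable rank two bundle of determinant $A+B-a$. If $Z\subset W_V$, then $a$ is **effective**.*

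*Proof.* Suppose that $a$ is not effective.

*Step 1. The locus $W_V$ is a proper determinantal subscheme.* For $L\in J$ we have $\chi(V\otimes L^{-1})=-1$. Fix a normalised Poincaré bundle. For a large effective divisor $D$, the cohomology of $V\otimes L^{-1}$ is computed by a map of vector bundles on $J$,
$$K^0=H^0(V\otimes L^{-1}(D))\longrightarrow K^1=H^0(V\otimes L^{-1}(D)|_D),$$
with $\operatorname{rk}K^1=\operatorname{rk}K^0+1$. Its maximal minors define a scheme structure on $W_V$, independent of $D$. Every component has codimension at most $2$.

We have $W_V\ne J$, by the following argument (cf. [Raynaud]). Otherwise, for some $e\ge0$, the saturations of the maps $L\to V$ would form a family of dimension $\ge g-e$ of line subbundles $L'$ of degree $1-g+e$. Stability gives $e\le g-2$. The tangent space to this family lies in $H^0(\det V-2L')$, where the line bundle has degree $2g-3-2e$. By Clifford's theorem this space has dimension at most $g-1-e$, a contradiction.

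*Step 2. A pencil of equations for $W_V$.* Let $y\in C$, and put $b=y-a\ne0$. A non-zero vector $\xi\in V(y)/V$ defines a bundle $V\subset V_\xi\subset V(y)$ of determinant $A+B+b$. Take $D\ge y$, and append $\xi$ as a column to $K^0\to K^1$. The determinant $\sigma_\xi$ of the resulting square matrix is linear in $\xi$ and lies in the ideal of $W_V$. It vanishes exactly on $W_{V_\xi}$. The determinant of cohomology depends only on the class of $V_\xi$ in $K_0(C)$, so
$$\sigma_\xi\in H^0(J,\mathcal M),\qquad\mathcal M=\mathcal O(\Theta_A+\Theta_{B+b})\simeq\mathcal O(\Theta_{A+b}+\Theta_B).$$

We claim that $\xi\mapsto\sigma_\xi$ is injective for almost all $y$. For $L\notin W_V$ there is, up to scalars, a unique non-zero map $\psi_L:V\to\omega+L$. By Serre duality, $\sigma_\xi(L)=0$ if and only if $\psi_L$ kills the direction $\xi$ at $y$.

If the claim failed, each $\psi_L\wedge\psi_{L'}$ would vanish at infinitely many points, and hence identically. All the $\psi_L$ would then factor through one quotient line bundle $M$ of $V$, and $\deg M\ge0$ by stability. The class $\omega+L-M$, of degree at most $g-1$, would be effective for general $L$. This is impossible, and the claim follows.

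Now twist the Koszul resolution of $Z$ by $\mathcal M$:
$$0\to\mathcal O(\Theta_{B+b}-\Theta_B)\to\mathcal O(\Theta_{B+b})\oplus\mathcal O(\Theta_{A+b})\to\mathcal I_Z\otimes\mathcal M\to0.$$
The first term is a non-trivial, algebraically trivial line bundle, so it has no cohomology. Thus $H^0(\mathcal I_Z\otimes\mathcal M)$ has dimension $2$. It contains the $\sigma_\xi$, because $Z$ is reduced and lies in $W_V$. By the claim it is spanned by them. We conclude that, for almost all $y$,
$$\vartheta_A\,\vartheta_{B-a+y}\quad\text{and}\quad\vartheta_B\,\vartheta_{A-a+y}\quad\text{lie in the ideal of }W_V.\tag{2.1}$$

*Step 3. The cycle of $W_V$ is $Z$.* We use two consequences of Riemann–Roch.

First, if $\deg M=g-2$ and $M+y$ is effective for almost all $y$, then $M$ is effective. Hence a subset of $J$ lying in $\Theta_{B-a+y}$ for almost all $y$ lies in $W_{B-a}$.

Second, $h^0(\omega-a)=g-2$, since $a$ is not effective. So $a+D'$ is not effective for a general effective divisor $D'$ of degree $g-2$. Hence $W_{B-a}\not\subset\Theta_B$. Both statements also hold with $A$ in place of $B$.

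Suppose that $W_V$ has a component $Z'\ne Z$. By symmetry we may assume that $Z'\not\subset\Theta_A$. By (2.1), $Z'\subset W_{B-a}$, and equality holds for dimension reasons. Then $Z'\not\subset\Theta_B$, so in the same way $Z'=W_{A-a}$. The set of effective classes of degree $g-2$ is therefore stable under translation by $A-B$. The same is then true of the theta divisor, which forces $A=B$. This is a contradiction, so $Z$ is the only component.

Since $Z$ lies in $\Theta_A$ and $\Theta_B$, it is neither $W_{A-a}$ nor $W_{B-a}$. So, for general $y$, the sections $\vartheta_{A-a+y}$ and $\vartheta_{B-a+y}$ are units at the generic point of $Z$. By (2.1), the ideal of $W_V$ contains $\vartheta_A$ and $\vartheta_B$ at that point. Thus the cycle of $W_V$ is $Z$, of class $\theta^2$.

*Step 4. The contradiction.* As $W_V$ has the expected codimension, Porteous' formula gives its class as $c_2(K^1-K^0)$ (cf. [Fulton], Theorem 14.4). By Grothendieck–Riemann–Roch, $\operatorname{ch}(K^1-K^0)=1+2\theta$ numerically. The total Chern class is therefore $e^{2\theta}$, and $c_2=2\theta^2$. Since $\theta^2\ne0$, this contradicts Step 3. ∎

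## §3. Weil sections

We return to the notation of §0. The aim of this section is the following.

**Proposition 3.1.** *The Weil sections are dense in $\deg^{-1}(1)$.*

We first state the three results on which the proof relies.

**(I) The pro-semisimple completion** (cf. [Drinfeld1], Theorem 1.4.1, the discussion following it, and §3). There is a pro-semisimple group $\widehat\Pi$ over $\overline{\mathbb Q}$ with component group $\Pi$. Its neutral component $\widehat\Pi^0$ is a product of simply connected almost simple groups.

For each $\lambda$ there is a splitting $r_\lambda:\Pi\to\widehat\Pi(\overline{\mathbb Q}_\lambda)$. It identifies the representations of $\widehat\Pi$ with the semisimple $\lambda$-adic representations of $\Pi$ whose irreducible constituents have determinant of finite order. The same holds for an open subgroup $U$, with $\widehat\Pi\times_\Pi U$ in place of $\widehat\Pi$.

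The powers of Frobenius elements define $\overline{\mathbb Q}$-points of the conjugation quotient $\widehat\Pi/\!\!/\widehat\Pi^0$. These *Frobenius points* are Zariski dense and independent of $\lambda$. Up to conjugation by $\widehat\Pi^0$, the group $\widehat\Pi$ is $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$-equivariant, and the Frobenius points are fixed by this action.

By [Lafforgue], each $\widehat\Pi\times_\Pi U$ has countably many irreducible representations. Each of them is pure of weight $0$, with Frobenius traces in a number field.

Call an algebraic quotient $G$ of $\widehat\Pi$ **admissible** if its kernel is Galois stable and $G^0$ is simply connected. By the preceding facts, $\widehat\Pi$ is the limit of a sequence of admissible quotients. For $\gamma\in\pi_0(G)$, let $G_\gamma$ be the corresponding component, and let
$$\chi:G_\gamma\to\mathbf A_\gamma=G_\gamma/\!\!/G^0$$
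be the quotient by conjugation.

**(II) Twisted conjugacy** (Steinberg in the connected case; cf. [Mohrdieck] in general). For an orbit $o$ of $\gamma$ on the Dynkin diagram, take the irreducible representation of $G^0$ whose highest weight is the sum of the fundamental weights in $o$. Extend it to the group generated by $G_\gamma$, and let $\chi_o$ be its character on $G_\gamma$. This function is well defined up to a scalar. The $\chi_o$ identify $\mathbf A_\gamma$ with an affine space. The map $\chi$ has a section, and its fibres are irreducible of constant dimension. (One reduces to an almost simple group by multiplying the coordinates along each $\gamma$-orbit of simple factors.)

The Galois group permutes the lines $\overline{\mathbb Q}\chi_o$, and each $\chi_o$ takes values in a number field at the Frobenius points. Thus $\mathbf A_\gamma$ descends to a $\mathbb Q$-*vector space* in which the Frobenius points are rational. Fix a lattice $\mathbf A_\gamma(\mathbb Z)$ in it. View $\gamma$ as an open subset of $\Pi$. By Chebotarev's theorem, $\chi\circ r_\lambda$ is a continuous map
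$$c_\ell:\gamma\to\mathbf A_\gamma(\mathbb Q_\ell)$$
which depends only on the prime $\ell$ below $\lambda$.

A suitable multiple of a faithful Galois invariant representation of $G$ gives a compatible system with coefficients in the fields $\mathbb Q_\ell$. Its monodromy groups are $\mathbb Q_\ell$-forms $G_\ell$ of $G$, with maps $r_\ell:\Pi\to G_\ell(\mathbb Q_\ell)$. The group $\Delta_G=\ker(\Delta\to\pi_0(G))$ is Zariski dense in $G^0_\ell$, because $G_\ell^0$ has no non-trivial commutative quotient.

**(III) Adelic openness** (cf. [Böckle-Gajda-Petersen], Theorem 1.1 and Corollary 1.4 with $E=\mathbb Q$; cf. also [Cadoret-Hui-Tamagawa]). For almost all $\ell$, the closure $\mathcal K_\ell$ of $G_\ell^0$ in the automorphism scheme of a $\Pi$-stable lattice is a semisimple group scheme over $\mathbb Z_\ell$. Since $G^0$ is simply connected, the image of $\Delta_G$ in $\prod_{\ell\ne p}G^0_\ell(\mathbb Q_\ell)$ contains a product $\prod K_\ell$ of open subgroups, with $K_\ell=\mathcal K_\ell(\mathbb Z_\ell)$ for almost all $\ell$.

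**Lemma 3.2.** *Let $G$ be admissible. For all sufficiently large $\ell$ the following holds. If $\psi\in\gamma$, and $\mathcal K$ is a semisimple $\mathbb Z_\ell$-model of $G_\ell^0$ normalised by $r_\ell(\psi)$, then*
$$\chi\big(\mathcal K(\mathbb Z_\ell)\,r_\ell(\psi)\big)=\mathbf A_\gamma(\mathbb Z_\ell).$$

*Proof.* Fix a pinning of $G^0$, with Chevalley model $\mathcal H$, and an element $\tau\in G_\gamma(\overline{\mathbb Q})$ preserving the pinning. Spread out $h\mapsto\chi(h\tau)$ to a morphism $\chi_0:\mathcal H\to\mathbf A_\gamma$ over a ring of $S$-integers of a number field.

By (II), after enlarging $S$, the smooth locus of $\chi_0$ meets every geometric fibre in a non-empty irreducible variety of a fixed dimension $n$. By constructibility, the sums of the compactly supported Betti numbers of these varieties are bounded by a constant $C$.

Let $\overline{\mathbb Z}_\lambda$ be the valuation ring of $\overline{\mathbb Q}_\lambda$. All pinnings are conjugate under $G^0(\overline{\mathbb Q}_\lambda)$. We may therefore conjugate the identification of $G_\ell$ with $G$ so that $\mathcal K$ becomes $\mathcal H$ over $\overline{\mathbb Z}_\lambda$. This does not change $\chi$.

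The element $r_\ell(\psi)\tau^{-1}$ now normalises $\mathcal H$, so its image in the adjoint group is integral. Since $\mathcal H\to\mathcal H^{\mathrm{ad}}$ is finite, the element itself lies in $\mathcal H(\overline{\mathbb Z}_\lambda)$. Hence the $\mathbb Q_\ell$-morphism $h\mapsto\chi(h\,r_\ell(\psi))$ extends to a morphism $\mathcal K\to\mathbf A_\gamma$ over $\mathbb Z_\ell$, which over $\overline{\mathbb Z}_\lambda$ is $\chi_0$ composed with a translation.

By the trace formula and [Deligne], the smooth locus of this morphism has at least $\ell^n-C\ell^{n-1/2}$ rational points above each point of $\mathbf A_\gamma(\mathbb F_\ell)$. This number is positive for large $\ell$, and Hensel's lemma completes the proof. ∎

A point of $\mathbf A_\gamma(\mathbb Q)$ has a characteristic polynomial in each representation of $G$. Call the point **unitary** if all complex absolute values of the roots of these polynomials are $1$. It suffices to check this on one faithful representation.

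**Lemma 3.3.** *There is a non-empty open subset of $\mathbf A_\gamma(\mathbb R)$ whose rational points are unitary.*

*Proof.* Embed $\overline{\mathbb Q}$ in $\mathbb C$. Let $K$ be a maximal compact subgroup of $G(\mathbb C)$, and put $\Omega=\chi(K\cap G_\gamma(\mathbb C))$. By purity, $\Omega$ contains the Frobenius points.

Let $f$ be a linear form on $\mathbf A_\gamma$ defined over $\mathbb Q$. Complex conjugates of matrix coefficients of $K$ are matrix coefficients. So there is a regular function $f^*$ on $\mathbf A_{\gamma,\mathbb C}$ which equals $\overline f$ on $\Omega$. It agrees with $f$ at the Frobenius points, so $f^*=f$. Thus $\Omega\subset\mathbf A_\gamma(\mathbb R)$.

The set $\Omega$ is semialgebraic and Zariski dense, so it has non-empty interior. At a rational point of $\Omega$ all eigenvalues have absolute value $1$ in the chosen embedding. Applying this to the Galois conjugates of a representation gives the same conclusion in every embedding. ∎

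*Proof of Proposition 3.1.* Let $\varphi_0$ have degree $1$, and let $G_0$ be a finite quotient of $\Pi$. Choose admissible quotients $G_0\leftarrow G_1\leftarrow\cdots$ with limit $\widehat\Pi$. We construct elements $\varphi_n$ of degree $1$ such that:

- for $G_n$, the points $c_\ell(\varphi_n)$, $\ell\ne p$, all equal one unitary rational point $a_n$;
- $\varphi_{n+1}$ and $\varphi_n$ have the same image in $G_{n,\ell}(\mathbb Q_\ell)$ for every $\ell\neq p$.

The first condition is trivial for $n=0$. Suppose that $\varphi_n$ is given. By simple connectedness, $G_{n+1}^0=H\times N$, where $H$ maps isomorphically onto $G_n^0$ and $N$ maps trivially. Put $\overline G=G_{n+1}/H$. This group is admissible, with neutral component $N$, and $G_{n+1}\to G_n\times\overline G$ is injective.

Let $\mathbf A_{n+1}$, $\mathbf A_n$ and $\overline{\mathbf A}$ be the vector spaces attached to the components of $\varphi_n$ in these three groups. The coordinates $\chi_o$ show that $\mathbf A_{n+1}=\mathbf A_n\times\overline{\mathbf A}$ over $\mathbb Q$.

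Apply (III) to $G_{n+1}$. Let $N_\ell$ be the form of $N$ in $G_{n+1,\ell}$, and let $\Omega_\ell\subset\overline{\mathbf A}(\mathbb Q_\ell)$ be the image of
$$\big(K_\ell\cap N_\ell(\mathbb Q_\ell)\big)\,r_\ell(\varphi_n).$$
It has non-empty interior, since $\chi$ is generically smooth. For almost all $\ell$, the model $\mathcal K_\ell$ is a product of models of the two factors. Lemma 3.2, applied to $\overline G$, then gives $\Omega_\ell=\overline{\mathbf A}(\mathbb Z_\ell)$.

We impose no condition at $p$. By strong approximation for the additive group, there is a point $b\in\overline{\mathbf A}(\mathbb Q)$ lying in every $\Omega_\ell$, $\ell\ne p$, and in the real open set of Lemma 3.3. Choose $k_\ell\in K_\ell\cap N_\ell(\mathbb Q_\ell)$ such that $k_\ell r_\ell(\varphi_n)$ maps to $b$. By (III), some $\delta\in\Delta_{G_{n+1}}$ has image $(k_\ell)_\ell$. Then $\varphi_{n+1}=\delta\varphi_n$ has both required properties, with $a_{n+1}=(a_n,b)$.

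The groups $\pi_0(G_n)$ have limit $\Pi$, so the $\varphi_n$ converge to an element $\varphi$ of degree $1$. It has the same image as $\varphi_0$ in $G_0$. By continuity, $c_\ell(\varphi)=a_n$ at every level $n$ and for every $\ell\ne p$.

It remains to check that $\varphi$ is a Weil section. Let $(\rho_\lambda)$ be a compatible system on an open subgroup $U$ containing $\varphi^j$. For one place $\lambda$, write the semisimplification of $\rho_\lambda$ as $\bigoplus V_\nu\otimes\alpha_\nu^{\deg}$, where each $V_\nu$ is irreducible with determinant of finite order (cf. [Deligne], 1.3.4). By (I), the $V_\nu$ are representations of $\widehat\Pi\times_\Pi U$, so they have realisations at every place.

Comparing Frobenius eigenvalues shows that the $\alpha_\nu$ are algebraic, and are units at every place prime to $p$. By Chebotarev's theorem the same decomposition therefore holds at every such place.

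For large $n$, the coefficients of the characteristic polynomial of $V_\nu(h^j)$, as functions of $h$ in the component of $\varphi$ in $G_n$, are regular functions on $\mathbf A_n$ over $\overline{\mathbb Q}$. At $\varphi$ they are evaluated at $a_n$. The polynomial is thus algebraic and independent of $\lambda$, and its roots have complex absolute values $1$. Finally, if the system is pure of weight $i$, each $\alpha_\nu$ has complex absolute values $q^{i/2}$. ∎

## §4. Proof of Theorem A, Theorem B, and Theorem C

**Proposition 4.1.** *Let $s$ be a pure section, and let $Y$ be a neighbourhood of $s$ of genus $g\ge3$ with $Y(F)=\emptyset$. There are $c>0$ and infinitely many $m$ with the following property: if $d\ge1$ is an integer and $d\,T_{\varphi^m}$ has entries in $\mathbb Z$, then $d\ge c\,q^{m/2}$.*

*Proof.* Put $a=[\varphi]\in\operatorname{Pic}^1(Y)$ and $C=Y\otimes\overline F$. The class $a$ is not effective on $C$, since $Y(F)=\emptyset$. The transfer to $\pi_1(Y_m)$ sends $\varphi$ to $\varphi^m$, and corresponds to pullback of line bundles. Hence $[\varphi^m]$ is the pullback of $a$ to $Y_m$.

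By Lemma 2.1, choose $A\ne B$ in $\operatorname{Pic}^0(C)$ such that $Z=\Theta_A\cap\Theta_B$ is integral. These classes are defined over some $\mathbb F_{q^{m_0}}$. Consider the subsets $W_V\subset J$, where $V$ runs over the line bundles of degree $-1$ on $C$ and the stable rank two bundles of determinant $A+B-a$.

None of these subsets contains $Z$. For line bundles this holds because $W_V$ is irreducible of class $\theta^2/2$, while $Z$ has class $\theta^2$. For stable bundles it is Proposition 2.2.

The bundles $V$ form a bounded family. So the sets $Z\cap W_V$ have dimension at most $g-3$ and bounded degree. There is therefore a constant $C_0$ such that, for all $V$ and all $Q=q^m$ with $m_0\mid m$,
$$\#\big(Z(\mathbb F_Q)\cap W_V\big)\le C_0\,Q^{g-3}.$$
The same bound holds for any line bundle $V$ of negative degree, since it embeds in one of degree $-1$.

Suppose that $dT_{\varphi^m}$ has entries in $\mathbb Z$, with $m$ a large multiple of $m_0$. As $s$ is pure, Lemma 1.3 applies to $Y_m$ and $w=\varphi^m$. It shows that $Z(\mathbb F_Q)$ is covered by at most $6d^2+2$ of the sets $W_V$. By the Lang–Weil estimate,
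$$\tfrac12Q^{g-2}\le\#Z(\mathbb F_Q)\le(6d^2+2)\,C_0\,Q^{g-3}.$$
Thus $d^2\ge Q/(16C_0)$. ∎

*Proof of Theorem A.* Suppose that $s$ is geometric. For each neighbourhood $Y$, the element $\varphi^m$ is the Frobenius of a rational point $y$ of $Y_m$. So $T_{\varphi^m}=T_y$ has integer entries. The section is pure by Remark 0.2 (i).

Conversely, suppose that $s$ is integral and pure. By Proposition 4.1 with $d=1$, every neighbourhood of genus $\ge3$ has an $F$-point. These neighbourhoods are cofinal. We conclude by Tamagawa's limit argument. The sets $Y(F)$ are finite and non-empty, so their inverse limit is non-empty. An element of the limit gives a point of $X(F)$ with a decomposition group contained in $s(G_F)$, hence equal to it. Thus $s$ is geometric. ∎

*Proof of Theorem B.* (i) Let $s$ be a Weil section, and apply Proposition 1.1 to $Y_m$ and $w=\varphi^m$. The formula $T_w=P+R$ holds at every place $\lambda$ with one fixed choice of $P$. The representations attached to each $f_i$ form a compatible system, so the numbers $e_i$ in (1.5) are algebraic and independent of $\lambda$.

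Each entry of $T_w$ is therefore a single algebraic number, which lies in $\mathbb Z_\ell$ at every place above every $\ell\ne p$. Such a number belongs to $\mathbb Z[1/p]$. The criterion for being geometric now follows from Theorem A.

If $s$ is not geometric, the limit argument above gives a neighbourhood of genus $\ge3$ without $F$-points. Proposition 4.1 then gives the bound on the denominators.

(ii) By Proposition 3.1, it suffices to show that every non-empty open set of sections contains a non-empty open set of non-geometric sections. Any such open set contains all elements of degree $1$ of $\pi_1(Y)$, for some geometrically connected cover $Y$ whose genus $g$ is as large as we please.

Let $h=\#\operatorname{Pic}^1(Y)$ and $n=2g-1$. Counting effective divisors of degree $n$ gives
$$h\,\frac{q^g-1}{q-1}\ \ge\ \frac{\#Y(\mathbb F_{q^n})}{n}\ \ge\ \frac{q^n-2gq^{n/2}}{n}.$$
For large $g$ it follows that $h>q+1+2g\sqrt q\ge\#Y(F)$. So some class $a\in\operatorname{Pic}^1(Y)$ is not effective. The elements of degree $1$ in $\pi_1(Y)$ with class $a$ form a non-empty open set. None of them is geometric, since a geometric one would be the Frobenius of an $F$-point of $Y$ of class $a$. ∎

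*Proof of Theorem C.* A point of $\mathcal X(k)$ induces the pullback to $\Pi^{(\mathrm{et})}$ of the section of its reduction. By Hensel's lemma, every point of $X(F)$ is such a reduction. The first assertion follows from Theorem A.

For the second, let $s$ be a non-geometric Weil section, which exists by Theorem B (ii). By [Saïdi], Proposition 1.6, a section of $\Pi^{(\mathrm{et})}$ lifts to $\Pi^{(\mathrm{et,ab})}$ if the curves defined by the open subgroups containing its image all have index $1$.

For $s_k$, these curves have smooth proper models whose special fibres are neighbourhoods of $s$. Each special fibre has a divisor of degree $1$, and its closed points lift by Hensel's lemma. Hence $s_k$ lifts to $\Pi^{(\mathrm{et,ab})}$. The lift is non-geometric because $s_k$ is. ∎
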